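\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\uq}{\underline q}
\newcommand{\oq}{\overline q}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Overdetermined problems in all dimensions]{Smooth solutions to semilinear overdetermined boundary problems in all dimensions}
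\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study overdetermined problems for the equation $-\Div(A\nabla v)=f(x,v)$ with periodic coefficients in $\R^n$. Enciso, Hidalgo-Palencia and Ros-Oton found positive solutions on smooth open sets of any prescribed volume when $n\le4$, and the recent classification of minimizing Bernoulli cones takes their argument up to $n=6$. We show that such solutions exist in every dimension if $f(x_0,0)>0$ at some point, with no further sign or growth condition. This is optimal in two respects. For each $n\ge7$, we construct admissible data with $f(\cdot,0)\equiv0$ for which no smooth solution has the prescribed volume, and an equation of Poisson type for which all smooth solutions of the prescribed volume are disconnected. We also obtain solutions of every volume in a class of non-periodic media.
\end{abstract}

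\maketitle
\tableofcontents

\section{Introduction}

Imposing two boundary conditions on a second order elliptic equation turns the domain into an unknown. The modern theory of these overdetermined problems starts with Serrin~\cite{S}, who proved that a smooth bounded domain carrying a positive solution of $-\Delta v=f(v)$, with zero Dirichlet data and constant Neumann data, is a ball. When the equation depends on the position, balls cease to be solutions, and the first question is whether there is any solution at all.

Two approaches to this question are available. The perturbative one \cite{PS,DS,FM,DEP1,DEP2} works in any dimension. It produces domains close to small balls, usually with a large free parameter in front of the nonlinearity. The variational one, carried out by Enciso, Hidalgo-Palencia and Ros-Oton~\cite{EHR}, needs no free parameter and reaches any volume when the coefficients are periodic. However, it gives a smooth boundary only below the first dimension $n^*$ in which the Alt--Caffarelli functional~\cite{AC} has a singular minimizing cone.

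For this reason the main theorem of~\cite{EHR} is stated for $n\le4$, the range covered by~\cite{CJK,JS}. A recent preprint~\cite{OAI} shows that $n^*=7$, and by \cite[Section~7]{EHR} this extends the theorem to $n\le6$. The cone of De Silva and Jerison~\cite{DJ} blocks any further progress along these lines. The generic regularity results of~\cite{FY1,FY2} gain two more dimensions, but they concern unconstrained minimizers with generic Dirichlet data and do not apply to a given equation and volume.

The purpose of this paper is to determine what remains of the existence theorem when $n\geq7$.

\subsection{Main results}

Write $\cL v:=-\Div(A(x)\nabla v)$ and $|\xi|_A^2:=\xi\cdot A(x)\xi$. As in~\cite{EHR}, we consider the problem
\begin{equation}\label{E.main}
\begin{cases}
\cL v=f(x,v)&\text{in }\Omega\subset\R^n,\\
v=0\quad\text{and}\quad|\nabla v|_A^2=c\,q(x)&\text{on }\pd\Omega,
\end{cases}
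\end{equation}
under the constraint
\[
\Vol_q(\Omega):=\int_\Omega q\,dx=m.
\]
The data $A,q,f$ are always smooth, with $A$ symmetric and positive definite and $q>0$. A \emph{smooth solution of volume $m$} consists of a bounded open set $\Omega$ with smooth boundary and $\Vol_q(\Omega)=m$, a constant $c>0$, and a function $v\in C^\infty(\ov\Omega)$, positive in $\Omega$, satisfying~\eqref{E.main}. Just as in~\cite{EHR}, the set $\Omega$ may be disconnected.

With this terminology, \cite[Theorem~1.1]{EHR} provides a smooth solution of volume $m$ when $n\le4$ and the data are periodic and \emph{admissible}. Admissibility, recalled in Definition~\ref{D.adm}, requires $f$ to be nonnegative, of at most linear growth, and large enough somewhere. Our first result holds in all dimensions.

\begin{theorem}\label{T.exist}
Let $n\ge2$ and let $A,q,f$ be smooth and periodic in~$x$. Assume that $f(x_0,0)>0$ for some $x_0\in\R^n$. Then \eqref{E.main} has a smooth solution of volume $m$ for every $m>0$. It has $\lceil m/m_0\rceil$ connected components, each diffeomorphic to a ball, where $m_0>0$ depends only on the data.
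\end{theorem}

No growth condition is imposed, and $f$ may change sign. For instance, the theorem applies to $-\Delta v=g(x)$ whenever the periodic function $g$ is positive somewhere. If $f$ grows at most linearly, the hypothesis is also necessary for solutions of all volumes to exist (Appendix~\ref{A.nec}).

Theorem~\ref{T.exist} leaves two questions. The first is whether it extends to the only admissible data that it does not cover, namely those with $f(\cdot,0)\equiv0$. The second is whether $\Omega$ can be taken connected. For $n\ge7$ both answers are negative.

\begin{theorem}\label{T.sharp}
Let $n\ge7$. There are $m>0$ and smooth periodic functions $A(x)$, $q(x)$, $f(x,v)$ and $g(x)$ with the following properties.
\begin{enumerate}
\item[(i)] The data $A,q,f$ are admissible for the volume $m$, $f(\cdot,0)\equiv0$, and \eqref{E.main} has no smooth solution of volume $m$.
\item[(ii)] The data $A,q,g$ are admissible for the volume $m$, and every smooth solution of volume $m$ of \eqref{E.main} with right hand side $g(x)$ is disconnected.
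\end{enumerate}
\end{theorem}

Part (i) rules out all smooth solutions, whether or not they minimize the energy. In particular, the singular set in \cite[Theorem~1.2]{EHR} can be nonempty in each dimension $n\ge7$. The role of the dimension is therefore settled. For admissible periodic data, smooth solutions exist if $n\le6$ (by \cite{EHR,OAI}) or if $f(\cdot,0)\not\equiv0$ (by Theorem~\ref{T.exist}), and they can fail to exist in the remaining case. Our proofs do not use~\cite{OAI}. Our examples have nonconstant $A$ and $q$, and we do not know whether similar ones exist for the Laplacian with constant Neumann data.

Finally, periodicity can be replaced by a condition on the function
\begin{equation}\label{E.Phi}
\Phi(x):=f(x,0)^2\,q(x)^{-1-2/n}\,(\det A(x))^{-1/n}.
\end{equation}

\begin{theorem}\label{T.nonper}
Let $n\ge2$ and let $A,q,f$ be uniformly smooth in the sense of Definition~\ref{D.unif}. Assume that there are $\kappa>0$ and points $p_j$ with $|p_j|\to\infty$ such that
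\[
f(p_j,0)\ge2\kappa,\qquad\nabla\Phi(p_j)=0,\qquad|\det\nabla^2\Phi(p_j)|\ge\kappa.
\]
Then \eqref{E.main} has a smooth solution of volume $m$ for every $m>0$.
\end{theorem}

If $A$, $q$ and $f(\cdot,0)$ are almost periodic, a single nondegenerate critical point of $\Phi$ with $f(\cdot,0)>0$ suffices, since it persists under all sufficiently accurate almost periods. An example is the equation $-\Delta v=\sum_i(\cos x_i+\cos\sqrt2x_i)$ with constant Neumann data.

\subsection{Ideas of the proofs and connection with earlier work}

The proof of Theorem~\ref{T.exist} avoids minimizers altogether. Its starting point is a simple observation. The components of $\Omega$ interact only through the constant $c$, so $k$ disjoint lattice translates of a solution of volume $m/k$ form a solution of volume $m$. It is thus enough to solve the problem for \emph{all} small volumes. We do so with the Lyapunov--Schmidt reduction of Pacard and Sicbaldi~\cite{PS}, in the variational form of \cite{DS,FM,DEP1}. The closest results are those of Dom\'inguez-V\'azquez, Enciso and Peralta-Salas~\cite{DEP1,DEP2}. We claim no novelty for this method, but we give the details because we need it for general $A$ and $q$, with no free parameter, and uniformly in the center of the domain. In Theorem~\ref{T.nonper} the components are not congruent, and their sizes must be tuned to share the same~$c$.

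Most of the work goes into Theorem~\ref{T.sharp}. We close up the De Silva--Jerison cone into a compactly supported singular solution, and we surround it by smooth strict sub- and supersolutions. Near the vertex these are made from the foliation of Hardt--Simon type~\cite{HS} constructed in~\cite{DJS,ESV}. Sliding barriers towards the cone is also how its minimality is proved in~\cite{DJ}. The difficulty is that an arbitrary solution has no minimizing property, has an unknown constant $c$, and need not lie anywhere near the barriers. We trap it by making $q$ very large outside the singular domain and very small inside. A threshold in the nonlinearity then prevents it from splitting among several period cells.

Singular \emph{minimizers} have been constructed for the area functional by Smale~\cite{Sm} and for the isoperimetric problem by Niu and Marshall-Stevens~\cite{N,MN}. We borrow from these works the idea of multiplying by a sphere to raise the dimension.

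Section~\ref{S.aux} contains the hypotheses and a lemma of Hopf type. Solutions of small volume are constructed in Section~\ref{S.small} and assembled in Section~\ref{S.exist}. The barriers are built in Section~\ref{S.barriers}, and Theorem~\ref{T.sharp} is proved in Section~\ref{S.sharp}. Appendix~\ref{A.nec} discusses the condition on $f(\cdot,0)$, and Appendix~\ref{A.leaves} contains a deferred proof.

\section{Assumptions and auxiliary results}\label{S.aux}

\subsection{Hypotheses on the data}

The nonlinearity is defined on $\R^n\times[0,\infty)$, and \emph{periodic} means invariant under $x\mapsto x+Te$ for some $T>0$ and all $e\in\Z^n$. We set
\[
F(x,u):=\int_0^uf(x,z)\,dz,\qquad\F_0(u):=\int_{\R^n}\big(|\nabla u|_A^2-2F(x,u)\big)\,dx.
\]
Functions vanishing on the boundary of their domain are extended by zero.

\begin{definition}[Uniformly smooth data]\label{D.unif}
The data are \emph{uniformly smooth} if $A\ge\lambda I$ for some $\lambda>0$, $\inf q>0$, and $A,q,f$ are bounded together with each of their derivatives on $\R^n$ (on $\R^n\times[0,1]$ in the case of $f$).
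\end{definition}

Smooth periodic data are uniformly smooth. For such data, \cite[Definition~2.1]{EHR} reads as follows.

\begin{definition}[Admissible data]\label{D.adm}
Let $\lambda I\le A\le\lambda^{-1}I$, and let $\lambda_1(B^m)$ be the first Dirichlet eigenvalue of a ball of measure $m$. The data are \emph{admissible} for the volume $m$ if:
\begin{enumerate}
\item[(H1)] $0\le f\le C(1+u)$, $\pd_uf\le C$ and $F\le C+bu^2$, for some constants $C$ and $0\le b<\lambda\,\lambda_1(B^m)/2$.
\item[(H2)] Some nonnegative $u\in H^1(\R^n)$ satisfies $\Vol_q(\{u>0\})\le m$ and $\F_0(u)<0$.
\end{enumerate}
\end{definition}

\subsection{A quantitative Hopf lemma}

\begin{lemma}\label{L.Hopf}
Let $A$ be smooth and periodic. There is $\gamma\in(0,1)$, depending only on $A$, with the following property. Let $\Omega$ be a bounded open set with smooth boundary, and let $w\in C^\infty(\ov\Omega)$ be positive in $\Omega$, vanish on $\pd\Omega$ and satisfy $\cL w\ge0$. Let $B_r(x)\subset\Omega$ with $r\le1$, and set $a:=\inf_{B_{r/4}(x)}w$.
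\begin{enumerate}
\item[(i)] We have $w\ge\gamma a$ in $B_{r/2}(x)$, and $|\nabla w|_A\ge\gamma a/r$ on $\pd B_r(x)\cap\pd\Omega$.
\item[(ii)] If $\cL w=0$ in $B_r(x)$, then $\gamma w(x)\le a$ and $\gamma|\nabla w(x)|\le a/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha$ large depending only on $A$, the function $z\mapsto a(e^{-\alpha|z-x|^2/r^2}-e^{-\alpha})$ is a subsolution of $\cL$ in $B_r(x)\setminus\ov{B_{r/4}(x)}$. It lies below $w$ on the boundary of this annulus, hence inside it, and (i) follows. Part (ii) combines the Harnack inequality with the interior gradient estimate~\cite{GT}.
\end{proof}

\section{Solutions of small volume}\label{S.small}

In this section the data are uniformly smooth. We fix $\kappa>0$ such that $P_\kappa:=\{p\in\R^n:f(p,0)>\kappa\}$ is nonempty. All the estimates will be uniform in $p\in P_\kappa$.

\begin{proposition}[Finite dimensional reduction]\label{P.red}
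There are $\ep_0,C>0$ and smooth functions $E,\hat c$ on $(-\ep_0,\ep_0)\times P_\kappa$, with bounded derivatives of every order, such that
\[
E(0,p)=-\frac{|B_1|}{n(n+2)}\Phi(p),\qquad\hat c(0,p)=\frac1{n^2},
\]
and the following holds. If $0<\ep<\ep_0$ and $\nabla_pE(\ep,p)=0$, then \eqref{E.main} has a smooth solution of volume $\ep^n|B_1|$ with $c=\ep^2\Phi(p)\hat c(\ep,p)$, whose domain is diffeomorphic to a ball and contained in $B_{C\ep}(p)$. If the data are periodic, so is $E(\ep,\cdot)$.
\end{proposition}

\begin{proof}
Extend $f$ smoothly to $u\ge-1$, preserving the bounds and, if present, the periodicity.

\subsubsection*{Step 1: Rescaling.}
Let $r_p:=q(p)^{-1/n}(\det A(p))^{-1/(2n)}$ and $L_p:=r_pA(p)^{1/2}$, so that $q(p)\det L_p=1$. Write
\[
x=p+\ep L_py,\qquad v(x)=\ep^2r_p^2f(p,0)\,u(y),
\]
and define
\[
\hat A(y):=A(p)^{-\frac12}A(x)A(p)^{-\frac12},\quad\hat q(y):=\frac{q(x)}{q(p)},\quad\hat f(y,u):=\frac{f(x,\ep^2r_p^2f(p,0)u)}{f(p,0)}.
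\]
Let $\hat F$ be the primitive of $\hat f$ in $u$ vanishing at $u=0$. For $\ep>0$, the equation $\cL v=f(x,v)$ becomes $-\Div(\hat A\nabla u)=\hat f(y,u)$. Since $r_p^2f(p,0)^2=q(p)\Phi(p)$, we also have
\begin{equation}\label{E.scale}
\begin{gathered}
|\nabla v|_A^2=\ep^2q(p)\Phi(p)|\nabla u|_{\hat A}^2,\qquad q\,dx=\ep^n\hat q\,dy,\\
\F_0(v)=\ep^{n+2}\Phi(p)\int\big(|\nabla u|_{\hat A}^2-2\hat F(y,u)\big)\,dy.
\end{gathered}
\end{equation}
The rescaled data depend smoothly on $(\ep,p)$ across $\ep=0$. There they reduce to $\hat A=I$ and $\hat q=\hat f=1$, and $u_0:=(1-|y|^2)/(2n)$ is a solution in $B_1$.

\subsubsection*{Step 2: Solving the problem up to a linear function.}
Fix $\alpha\in(0,1)$, and let $X$ be the space of functions in $C^{2,\alpha}(\bS^{n-1})$ that are $L^2$-orthogonal to the linear functions. For small $\varphi\in X$, let $B^\varphi$ be the domain bounded by $\{(1+\varphi(\omega))\omega:\omega\in\bS^{n-1}\}$. It is the image of $B_1$ under
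\[
\Psi_\varphi(y):=\big(1+\chi(|y|)\varphi(y/|y|)\big)y,
\]
where $\chi$ is a cutoff equal to $0$ near $0$ and to $1$ near $1$.

Pull back the rescaled equation by $\Psi_\varphi$. At $(\varphi,\ep)=(0,0)$ its linearization is the Dirichlet Laplacian. The implicit function theorem therefore gives a solution $u$ in $B^\varphi$, vanishing on $\pd B^\varphi$, such that $u\circ\Psi_\varphi\in C^{2,\alpha}(\ov{B_1})$ is close to $u_0$ and depends smoothly on $(\varphi,\ep,p)$. For small $\ep$ we have $\hat f\ge1/2$, so $u>0$.

We now look for $(\varphi,\hat c,a)\in X\times\R\times\R^n$ such that
\begin{equation}\label{E.LS}
\big(|\nabla u|_{\hat A}^2-\hat c\,\hat q\big)(\Psi_\varphi(\omega))-a\cdot\omega=0\quad\text{on }\bS^{n-1},\qquad\int_{B^\varphi}\hat q\,dy=|B_1|.
\end{equation}
At $\ep=0$, a solution is $(0,n^{-2},0)$. There, the variation of $u$ in the direction $\dot\varphi$ is the harmonic function with boundary values $-\dot\varphi\,\pd_ru_0=\dot\varphi/n$, and $\pd_r^2u_0=-1/n$. Hence the linearization of \eqref{E.LS} is
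\[
(\dot\varphi,\dot c,\dot a)\longmapsto\Big(-\frac2{n^2}(\Lambda-1)\dot\varphi-\dot c-\dot a\cdot\omega,\ \int_{\bS^{n-1}}\dot\varphi\Big),
\]
where $\Lambda$ is the Dirichlet-to-Neumann map of the ball. The operator $\Lambda-1$ is elliptic of order one and multiplies spherical harmonics of degree $j$ by $j-1$. It follows that the linearization is an isomorphism from $X\times\R\times\R^n$ onto $C^{1,\alpha}(\bS^{n-1})\times\R$.

This isomorphism does not depend on $p$, and each derivative of the maps involved is bounded uniformly in $p\in P_\kappa$. We thus obtain a locally unique solution $(\varphi,\hat c,a)$ of \eqref{E.LS} for $|\ep|<\ep_0$, with $\ep_0$ independent of $p$. It is a smooth function of $(\ep,p)$ with bounded derivatives. As $\varphi=0$ for $\ep=0$, both $\varphi$ and $\nabla_p\varphi$ are $O(\ep)$ in $C^{2,\alpha}$. We define
\[
E(\ep,p):=\Phi(p)\int_{B^\varphi}\big(|\nabla u|_{\hat A}^2-2\hat F(y,u)\big)\,dy.
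\]
Then $E(0,p)=-\Phi(p)\int_{B_1}u_0$, which is the stated value. By uniqueness, $E$ is periodic if the data are.

\subsubsection*{Step 3: Critical points of $E$.}
Fix $\ep>0$, and let $\Omega_p$ and $v_p$ be the domain and the function in the original variables. The boundary $\pd\Omega_p$ is parametrized by $p+\ep(1+\varphi(\omega))L_p\omega$. The derivative of this map with respect to $p_i$ is a vector field $Y_i=e_i+O(\ep)$.

Let $\nu$ be the outer unit normal. Since $\Vol_q(\Omega_p)=\ep^n|B_1|$ for all $p$, we have $\int_{\pd\Omega_p}q\,Y_i\cdot\nu=0$. Moreover, $\pd_{p_i}v_p=-\nabla v_p\cdot Y_i$ on $\pd\Omega_p$. Differentiating $\F_0(v_p)=\ep^{n+2}E(\ep,p)$ and using the equation, we find
\begin{align*}
\ep^{n+2}\pd_{p_i}E&=\int_{\pd\Omega_p}\Big(|\nabla v_p|_A^2\,Y_i\cdot\nu+2(A\nabla v_p\cdot\nu)\,\pd_{p_i}v_p\Big)
=-\int_{\pd\Omega_p}|\nabla v_p|_A^2\,Y_i\cdot\nu\\
&=-\ep^2q(p)\Phi(p)\int_{\pd\Omega_p}(a\cdot\omega)\,Y_i\cdot\nu,
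\end{align*}
where the last equality uses \eqref{E.scale} and \eqref{E.LS}. In this parametrization,
\[
\nu\,d\cH^{n-1}=\ep^{n-1}(\det L_p)\,L_p^{-1}(\omega+O(\ep))\,d\omega.
\]
Hence $\nabla_pE=0$ implies $|L_p^{-1}a|\le C\ep|a|$, which forces $a=0$ if $\ep_0$ is small.

In this case $v_p$ solves \eqref{E.main} with $c=\ep^2\Phi(p)\hat c>0$. The boundary and the solution are of class $C^{2,\alpha}$, and $\nabla v_p\neq0$ on $\pd\Omega_p$. Both are then smooth by the theorem of Kinderlehrer and Nirenberg \cite[Theorem~2]{KN}.
\end{proof}

\section{Proof of Theorems~\ref{T.exist} and~\ref{T.nonper}}\label{S.exist}

\begin{proof}[Proof of Theorem~\ref{T.exist}]
The function $\Phi_+:=\Phi\,\mathbf 1_{\{f(\cdot,0)>0\}}$ is continuous and periodic, and its maximum $M$ is positive. The set $K:=\{\Phi_+\ge M/2\}$ is compact modulo $T\Z^n$ and is contained in $P_\kappa$ for some $\kappa>0$. Thus the function $E(\ep,\cdot)$ of Proposition~\ref{P.red} attains its minimum over $K$.

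Since $E(\ep,\cdot)=E(0,\cdot)+O(\ep)$, for all $\ep$ in some interval $(0,\ep_1]$ the minimum is attained at a point where $\Phi_+>M/2$. This point is interior to $K$, so it is critical. Taking $\ep_1$ smaller if needed, we obtain for each $\mu\le m_0:=\ep_1^n|B_1|$ a smooth solution of volume $\mu$ whose domain $\Omega'$ has diameter less than $T/2$.

Given $m>0$, let $k:=\lceil m/m_0\rceil$ and $\mu:=m/k$. The sets $\Omega'+jTe_1$, $1\le j\le k$, have disjoint closures. By periodicity, each of them has $q$-volume $\mu$ and carries a solution with the same constant $c$. Their union is the desired set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.nonper}]
Passing to a subsequence, we may assume that the points $p_j$ are at mutual distance at least $1$. The set $P_\kappa$ contains a ball of fixed radius around each of them, and the matrices $\nabla_p^2E(0,p_j)$ have uniformly bounded inverses. By the implicit function theorem there are $\ep_1>0$, independent of $j$, and smooth curves $p_j(\ep)$, $0\le\ep\le\ep_1$, such that
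\[
p_j(0)=p_j,\qquad|p_j'(\ep)|\le C,\qquad\nabla_pE(\ep,p_j(\ep))=0.
\]
Proposition~\ref{P.red} yields solutions of volume $\ep^n|B_1|$ with constants $c_j(\ep)=\ep^2\Gamma_j(\ep)$, where $C^{-1}\le\Gamma_j\le C$ and $|\Gamma_j'|\le C$. If $\ep_1$ is small, the $j$-th domain lies in $B_{1/4}(p_j)$ and $c_j$ is strictly increasing on $[0,\ep_1]$.

Consequently there is $c_*>0$ such that all the inverse functions $\ep_j(c)$ are defined and continuous on $[0,c_*]$, with $\ep_j(c_*)\ge\sqrt{c_*/C}$. The total volume $|B_1|\sum_{j=1}^k\ep_j(c)^n$ vanishes at $c=0$, and it exceeds $m$ at $c=c_*$ if $k$ is large. So it equals $m$ for some $c>0$, and the union of the corresponding $k$ domains is a smooth solution.
\end{proof}

\section{Barriers around a singular solution}\label{S.barriers}

This section is devoted to the following construction.

\begin{proposition}[Barriers]\label{P.bar}
Let $n\ge7$. There exist a smooth, symmetric, positive definite matrix $A$, equal to $I$ outside a compact set, a smooth function $q_0>0$, constant outside a compact set, and a continuous, compactly supported function $(t,x)\mapsto W_t(x)\ge0$ on $[-t_1,t_1]\times\R^n$, with $t_1>0$, such that the sets $\Omega_t:=\{W_t>0\}$ satisfy:
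\begin{enumerate}
\item[(B1)] $\Omega_0$ is connected and does not agree almost everywhere with any open set with smooth boundary. The function $W_0$ is Lipschitz, it is smooth in $\Omega_0$, and $g:=\cL W_0$ is a nonnegative, nonzero element of $C_c^\infty(\Omega_0)$.
\item[(B2)] For $t\ne0$, $\Omega_t$ has smooth boundary, $W_t\in C^\infty(\ov{\Omega_t})$, and
\[
t\,(\cL W_t-g)\ge0\quad\text{in }\Omega_t,\qquad t\,\big(q_0-|\nabla W_t|_A^2\big)>0\quad\text{on }\pd\Omega_t.
\]
\item[(B3)] For $t>0$, $\ov{\Omega_{-t}}\subset\Omega_0$ and $\ov{\Omega_0}\subset\Omega_t$.
\item[(B4)] If $t_j\to t\ne0$, $x_j\in\ov{\Omega_{t_j}}$ and $x_j\to x$, then $x\in\ov{\Omega_t}$.
\end{enumerate}
\end{proposition}

\subsection{The cone and its foliation}

We rely on two published results about global minimizers of the functional $\int(|\nabla u|^2+\mathbf 1_{\{u>0\}})$ in $\R^7$.

First, by~\cite{DJ} there is a $1$-homogeneous, axially symmetric minimizer $V_0$ whose positivity set is
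\[
\cC=\{x\ne0:\vartheta_0<\vartheta<\pi-\vartheta_0\},
\]
where $\vartheta$ is the polar angle and $0<\vartheta_0<\pi/2$. It is harmonic in $\cC$, and $|\nabla V_0|=1$ on $\pd\cC\setminus\{0\}$.

Second, by \cite[Theorem~1.1]{DJS} or \cite[Theorem~1.4]{ESV}, there are minimizers $V_{-1}\le V_0\le V_1$ whose free boundaries are smooth and disjoint from $\pd\cC$, and whose dilations
\[
V_{\pm t}(x):=t\,V_{\pm1}(x/t),\qquad t>0,
\]
converge locally uniformly to $V_0$ as $t\to0$. Setting $D_t:=\{V_t>0\}$, we have in particular
\begin{equation}\label{E.order}
\ov{D_{-t}}\subset\cC,\qquad\ov\cC\subset D_t\qquad(t>0).
\end{equation}
For $t\ne0$, $V_t$ is harmonic in $D_t$ and smooth up to the boundary, with $|\nabla V_t|=1$ on $\pd D_t$. All these functions are $1$-Lipschitz \cite[Section~2]{ESV}.

The angular profile of $V_0$ solves a linear ODE. We continue it slightly past its two simple zeros, and then extend it as a negative smooth function, constant near the poles. This gives a $1$-homogeneous function $U\in C^\infty(\R^7\setminus\{0\})$ that equals $V_0$ on $\ov\cC$, is negative outside $\ov\cC$, and is harmonic in a conical neighborhood of $\ov\cC\setminus\{0\}$. Fix $x_*\in\cC$ with $|x_*|=2$, and put
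\[
\phi_t:=V_t-U,\qquad s=s(t):=\phi_t(x_*).
\]
Then $s$ is continuous in $t$, and $s(0)=0$.

\begin{lemma}[Separation of the leaves]\label{L.leaves}
Given $R>3$, there is $C_0\ge1$ such that, for all small $t\ne0$, $s$ has the sign of $t$ and
\[
\Delta\phi_t=0,\qquad C_0^{-1}\le\phi_t/s\le C_0,\qquad|\nabla\phi_t|\le C_0|s|
\]
in $\ov{D_t}\cap\{1\le|x|\le R\}$.
\end{lemma}

This is essentially contained in \cite[Section~3]{DJS}. A proof is included in Appendix~\ref{A.leaves}.

\subsection{Proof of Proposition~\ref{P.bar}}

We take $n=7$ until the last step.

\subsubsection*{Step 1: Closing up the cone.}
Let $h=h(r)$, $r=|x|$, be a smooth function with $h=0$ for $r\le2$, $h''>0$ for $r>2$, and $h/r\to\infty$ as $r\to\infty$. Then $\Delta h\ge0$, and $rh'>h$ for $r>2$. Fix $R>3$ such that $h>2(r+1)$ for $r\ge R$, and define
\[
Z:=U-h,\qquad W_0:=Z_+,\qquad\Omega_0:=\{Z>0\}\subset B_R.
\]
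The set $\Omega_0$ meets each ray of $\cC$ in an initial segment of length greater than $2$, so it is connected. Its blow-up at the origin is $\cC$. Since the blow-ups of a smooth open set are empty, half-spaces or the whole space, $\Omega_0$ does not agree almost everywhere with such a set.

On $\{Z=0\}\setminus\{0\}$ we have $\nabla Z\ne0$. Indeed, $|\nabla Z|=1$ if $r\le2$, and $x\cdot\nabla Z=h-rh'<0$ if $r>2$. We can therefore fix $c_1>0$ and $0<\delta_0<c_1/4$ such that $|\nabla Z|\ge c_1$ on the compact set $\{|Z|\le\delta_0\}\setminus B_{1/2}$, and $\Delta U=0$ on $\{Z\ge-\delta_0\}\setminus B_{1/2}$.

\subsubsection*{Step 2: The operator.}
The source $-\Delta Z=\Delta h$ reaches $\pd\Omega_0$. We remove it from a neighborhood of the boundary by means of a scalar coefficient.

Starting at a point of $\{|Z|<\delta_0\}\setminus\ov{B_1}$, the integral curve of $\nabla Z/|\nabla Z|^2$ reaches $\{Z=0\}$, forwards or backwards, within length $1/4$. Integrating along these curves, we obtain a smooth function $\ell$ with
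\[
\nabla\ell\cdot\nabla Z=\Delta h,\qquad\ell=0\quad\text{on }\{Z=0\}.
\]
It vanishes for $|x|<7/4$, so it extends by zero to all of $\{|Z|<\delta_0\}$. Moreover, $\ell\ge0$ where $Z\ge0$, and $|\ell|\le C|Z|$.

Let $\chi\in C_c^\infty((-1,1))$ be even, equal to $1$ on $[-\frac12,\frac12]$ and nonincreasing on $[0,1)$. For a parameter $\delta\in(0,\delta_0/2)$ to be fixed in Step~3, set
\[
\sigma:=\exp\big(\chi(Z/\delta)\,\ell\big),\qquad A:=\sigma I.
\]
Then $\sigma$ is smooth, it equals $1$ in $B_{3/2}$ and where $|Z|\ge\delta$, and
\begin{equation}\label{E.sigma}
|\nabla\sigma|\le C_1\sigma\qquad\text{with $C_1$ independent of }\delta.
\end{equation}
In $\{Z>-\delta/2\}\setminus B_1$ we compute
\[
\cL Z=\sigma\Big[\big(1-\chi(Z/\delta)\big)\Delta h-\delta^{-1}\chi'(Z/\delta)\,\ell\,|\nabla Z|^2\Big].
\]
This is nonnegative and vanishes where $|Z|\le\delta/2$. Also, $\cL Z=0$ in $\Omega_0\cap B_{3/2}$. Thus $g:=\cL W_0$ is a nonnegative element of $C_c^\infty(\Omega_0)$, which is nonzero by the maximum principle. This proves (B1). Note that, after extending $g$ by zero,
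\begin{equation}\label{E.LZ}
\cL Z=g\qquad\text{in }\{Z>-\delta/2\}\setminus B_1.
\end{equation}

\subsubsection*{Step 3: Definition of the barriers.}
With $C_0$ as in Lemma~\ref{L.leaves}, let
\[
\kappa:=\frac1{2C_0(R+1)},\qquad M:=\frac{16C_0C_1}{c_1^2},
\]
and fix $\delta$ so small that $3M\delta\le\kappa/2$. Take a smooth concave function $\theta$ on $[0,\infty)$ with $\theta(0)=0$, $0\le\theta'\le3\delta$, and $\theta''=-1$ on $[0,2\delta]$. We define
\[
Z_t:=(1-\kappa s)V_t-h,\qquad W_t:=(Z_t)_++Ms\,\theta\big((Z_t)_+\big).
\]
For $t=0$ this agrees with our previous $W_0$. From now on $|t|\le t_1$, with $t_1$ as small as needed. In particular, $\frac12\le1+Ms\theta'\le2$ and $V_t\le|x|+1$. Hence $\Omega_t=\{Z_t>0\}\subset D_t$ and $\ov{\Omega_t}\subset B_R$.

Let $t\ne0$. Since $Z_t-Z=\phi_t-\kappa sV_t$, Lemma~\ref{L.leaves} shows that in $\ov{D_t}\cap\{1\le|x|\le R\}$ this difference is harmonic and
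\begin{equation}\label{E.diff}
\frac1{2C_0}\le\frac{Z_t-Z}s\le C_0,\qquad|\nabla(Z_t-Z)|\le2C_0|s|.
\end{equation}
It follows that $Z>-\delta/2$ in $\ov{\Omega_t}\setminus B_1$, and that
\begin{equation}\label{E.layer}
Z_t\le2\delta\quad\text{and}\quad|\nabla Z_t|\ge c_1/2\qquad\text{in }\big(\ov{D_t}\cap\{|Z|\le\delta\}\big)\cap\{1\le|x|\le R\}.
\end{equation}

Extend $V_t|_{\ov{D_t}}$ smoothly across $\pd D_t$. The extension is negative just outside $\ov{D_t}$, so near $\ov{D_t}$ the set $\Omega_t$ is the positivity set of the corresponding smooth extension of $Z_t$. The gradient of $Z_t$ does not vanish on $\ov{D_t}\cap\{Z_t=0\}$: in $B_1$ its norm is $1-\kappa s$, and elsewhere we use \eqref{E.diff} and \eqref{E.layer}. Hence $\pd\Omega_t$ is smooth, $W_t\in C^\infty(\ov{\Omega_t})$, and
\[
\ov{\Omega_t}=\{x\in\ov{D_t}:Z_t(x)\ge0\}.
\]
This formula gives (B4), because $\ov{D_t}=|t|\,\ov{D_{\pm1}}$. Together with \eqref{E.order} and \eqref{E.diff}, it also gives (B3).

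\subsubsection*{Step 4: The interior inequality.}
In $\Omega_t$ we have $\cL Z_t=g+\mathcal E_t$. Here $\mathcal E_t=0$ in $B_{3/2}$, and outside $B_1$ equation \eqref{E.LZ} gives $\mathcal E_t=-\nabla\sigma\cdot\nabla(Z_t-Z)$. By the chain rule,
\[
\frac{\cL W_t-g}s=M\theta'(Z_t)\,g+\big(1+Ms\theta'(Z_t)\big)\frac{\mathcal E_t}s-M\theta''(Z_t)\,\sigma|\nabla Z_t|^2.
\]
The first and third terms are nonnegative. The second vanishes unless $|Z|<\delta$ and $|x|\ge3/2$. At such points it is at least $-4C_0C_1\sigma$, by \eqref{E.sigma} and \eqref{E.diff}, while \eqref{E.layer} shows that the third term is at least $Mc_1^2\sigma/4=4C_0C_1\sigma$. This proves the first inequality in (B2).

\subsubsection*{Step 5: The boundary inequality.}
On $\pd\Omega_t\cap B_{3/2}$ we have
\[
|\nabla W_t|_A=(1+M\theta'(0)s)(1-\kappa s),\qquad0\le M\theta'(0)\le\kappa/2.
\]
Therefore $t(1-|\nabla W_t|_A^2)>0$ there.

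On $\pd\Omega_t\setminus B_1$ we have $Z_t=0$, so \eqref{E.diff} shows that $Z$ has the sign of $-t$ and that $|Z|$ is comparable to $|s|$. It also gives
\[
\big||\nabla W_t|_A^2-|\nabla Z|_A^2\big|\le C|s|\le C_2|Z|,
\]
with $C_2>0$ independent of $t$. Choose a smooth function $q_1>0$, constant outside a compact set, such that
\[
q_1=|\nabla Z|_A^2-2C_2Z\qquad\text{near }\{Z=0\}\setminus B_1.
\]
Then $t(q_1-|\nabla W_t|_A^2)>0$ on $\pd\Omega_t\setminus B_1$. Finally, take $\zeta\in C_c^\infty(B_{3/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. The function $q_0:=\zeta+(1-\zeta)q_1$ satisfies the second inequality in (B2).

\subsubsection*{Step 6: Higher dimensions.}
Let $n=7+k$ with $k\ge1$. The map
\[
\iota(x,\omega):=\big((R+3+x_1)\omega,\,x_2,\dots,x_7\big)
\]
is a diffeomorphism from $B_{R+2}\times\bS^k$ onto an open subset of $\R^n$. Let $\mathsf g$ be the matrix of the push-forward of the product metric, and let $J:=\sqrt{\det\mathsf g}$. Using $\iota$, we regard $\sigma,g,q_0,W_t$ as functions on this open set that do not depend on $\omega$. For any such function $W$, the matrix $A:=\sigma J\mathsf g^{-1}$ satisfies
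\[
\Div(A\nabla W)=J\Div_x(\sigma\nabla_xW),\qquad|\nabla W|_A^2=J\sigma|\nabla_xW|^2.
\]
Replace $g$ and $q_0$ by $Jg$ and $Jq_0$, and extend $W_t$ and $g$ by zero. Outside $\iota(B_{R+1}\times\bS^k)$, interpolate $A$ with $I$ and $q_0$ with $1$. Properties (B1)--(B4) carry over, since $\bS^k$ is connected and the blow-ups of the new set $\Omega_0$ at the points of $\iota(\{0\}\times\bS^k)$ are linear images of $\cC\times\R^k$. \qed

\section{Proof of Theorem~\ref{T.sharp}}\label{S.sharp}

We keep the notation of Proposition~\ref{P.bar} and write $S:=\supp g$.

\subsection{Choice of the data}

The order of the following choices matters. Take $T$ so large that $B_{T/4}$ contains the support of $A-I$ and all the sets $\ov{\Omega_t}$. Extend $A$ periodically from the cube $[-T/2,T/2]^n$. Let $\lambda$ be its ellipticity constant, and let $\gamma$ be given by Lemma~\ref{L.Hopf}.

\subsubsection*{The nonlinearity.}
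Fix a connected open set $G$ with smooth boundary such that $S\subset G\Subset\Omega_0$ and $|G|\ge\frac9{10}|\Omega_0|$. Let $a_0:=\frac12\min_{\ov G}W_0$. By the Poincar\'e inequality, there is $C_G$ such that
\begin{equation}\label{E.Poinc}
\int_G\xi^2\le C_G\int_G|\nabla\xi|^2\quad\text{if }\xi\in H^1(G)\text{ and }|\{\xi=0\}|\ge\tfrac1{10}|G|.
\end{equation}
Choose $\eta\in(0,\frac14)$, and then $t_0\in(0,t_1]$, such that
\begin{gather}
12\,\eta\,C_G\max(gW_0)<\lambda a_0^2,\label{E.eta}\\
|W_t-W_0|\le\eta W_0\quad\text{on }\ov G\text{ for all }|t|\le t_0.\label{E.t0}
\end{gather}
In particular, $\ov G\subset\Omega_t$ for these $t$. By mollifying $\min\{z/(1-\frac32\eta),1\}$, we get a smooth, concave, nondecreasing function $\beta$ with
\[
\beta(0)=0,\qquad\beta(z)\le\frac z{1-2\eta}\ \text{ for }z\ge0,\qquad\beta(z)=1\ \text{ for }z\ge1-\eta.
\]
We set
\[
f(x,v):=g(x)\,\beta\big(v/W_0(x)\big),
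\]
which is smooth because $S\Subset\Omega_0$.

\subsubsection*{The weight.}
Let $K\subset\Omega_0$ be a compact connected set containing $\ov{\Omega_{-t_0}}$. Take $\rho\in(0,1)$ with
\[
3\rho<\min\big\{\dist(S,\pd G),\ \dist(K,\pd\Omega_0),\ \dist(\Omega_0,\pd\Omega_{t_0})\big\}.
\]
There is $N\ge1$ such that any two points of $K$ are the ends of a chain of at most $N$ points of $K$ with consecutive distances at most $\rho/4$. Fix a constant $\uq>0$ with
\begin{equation}\label{E.uq}
\uq<\min q_0,\qquad\sqrt{\uq}<\gamma^{N+1}a_0.
\end{equation}
For a constant $\oq>\max q_0$, define
\[
q:=q_0+\chi_-(\uq-q_0)+\chi_+(\oq-q_0),\qquad m:=\Vol_q(\Omega_0),
\]
where $\chi_\pm$ are smooth cutoffs with values in $[0,1]$, chosen as follows. The function $\chi_+$ vanishes on $\ov{\Omega_0}$ and equals $1$ within distance $2\rho$ of $\R^n\setminus\Omega_{t_0}$. The function $\chi_-\in C_c^\infty(\Omega_0)$ equals $1$ within distance $\rho$ of $K$, and on a set so large that
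\begin{equation}\label{E.m}
m\le\tfrac32\,\uq\,|\Omega_0|.
\end{equation}
Then
\begin{equation}\label{E.qq0}
\uq\le q\le q_0\quad\text{in }\ov{\Omega_0},\qquad q\ge q_0\quad\text{outside }\Omega_0.
\end{equation}
The number $m$ does not depend on $\oq$, which will be fixed in Step~1 below. We extend $q$, $f$ and $g$ periodically from $[-T/2,T/2]^n$.

\subsubsection*{Admissibility.}
Both $f$ and $g$ are bounded and nonnegative, with bounded derivative in $v$, so (H1) holds. Testing $\cL W_0=g$ with $(W_0-\tau)_+$ and letting $\tau\downarrow0$ gives $\int|\nabla W_0|_A^2=\int gW_0$. Hence, for the nonlinearity $f$,
\[
\F_0(W_0)=\Big(1-2\int_0^1\beta(z)\,dz\Big)\int gW_0<0,
\]
because $\beta(z)>z$ on $(0,1)$. For the right hand side $g$, we get $\F_0(W_0)=-\int gW_0<0$. So (H2) holds in both cases.

\subsection{A sliding argument}

\begin{lemma}\label{L.slide}
Let $\Omega$ be an open set with smooth boundary and $\ov\Omega\subset\Omega_{t_0}$. Let $w\in C^\infty(\ov\Omega)$ be positive in $\Omega$ and vanish on $\pd\Omega$. Then $\Vol_q(\Omega)\ne m$ in each of the following cases:
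\begin{enumerate}
\item[(a)] $|\nabla w|_A^2\ge q$ on $\pd\Omega$, and $\cL w\le g$ in $\Omega$.
\item[(b)] $|\nabla w|_A^2\ge q$ on $\pd\Omega$, $\cL w=0$ in $\Omega\setminus\ov G$, and $w\le a_0$ on $\pd G$.
\item[(c)] $|\nabla w|_A^2\le q$ on $\pd\Omega$, $\cL w\ge g$ in $\Omega$, and $\ov{\Omega_{-t_0}}\subset\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that one of the sets $\Omega$, $\Omega_0$ contains the other. Indeed, equal $q$-volumes would then force them to agree almost everywhere, against (B1).

In cases (a) and (b), let $I:=\{t\in(0,t_0]:\ov\Omega\subset\Omega_t\}$. This set contains $t_0$ and is relatively open, since $W_t$ is continuous in $(t,x)$. For $t\in I$ we have
\begin{equation}\label{E.below}
w\le W_t\qquad\text{in }\R^n\setminus G.
\end{equation}
In case (a), this follows from (B2) and the maximum principle in $\Omega$. In case (b) we apply the maximum principle in $\Omega\setminus\ov G$, noting that $\cL W_t\ge0$ and that $W_t\ge a_0$ on $\pd G$ by \eqref{E.t0}.

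Let $\tau>0$ be a limit point of $I$. Then \eqref{E.below} holds for $t=\tau$, so $\Omega\subset\Omega_\tau$. Suppose that there is a point $x\in\pd\Omega\cap\pd\Omega_\tau$. It lies outside $\ov G$ and, by (B3), outside $\Omega_0$. The two boundaries are tangent at $x$, and $0\le w\le W_\tau$ nearby. Using (B2) and \eqref{E.qq0}, we get at $x$ the contradiction
\[
q\le|\nabla w|_A^2\le|\nabla W_\tau|_A^2<q_0\le q.
\]
Thus $\tau\in I$, and we conclude that $I=(0,t_0]$. Letting $t\to0$ in \eqref{E.below} gives $\Omega\subset\Omega_0$.

In case (c), let $I:=\{t\in[-t_0,0):\ov{\Omega_t}\subset\Omega\}$. It contains $-t_0$ and is relatively open by (B4). For $t\in I$, the maximum principle in $\Omega_t$ gives $W_t\le w$. The same inequality then holds at any limit point $\tau<0$ of $I$, so $\Omega_\tau\subset\Omega$. A point of $\pd\Omega\cap\pd\Omega_\tau$ would lie in $\Omega_0$, and there we would have
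\[
q\le q_0<|\nabla W_\tau|_A^2\le|\nabla w|_A^2\le q.
\]
Hence $I=[-t_0,0)$. Letting $t\to0$ yields $W_0\le w$, so $\Omega_0\subset\Omega$.
\end{proof}

\subsection{Conclusion of the proof}

Suppose that $(\Omega,v,c)$ is a smooth solution of volume $m$ such that either
\begin{enumerate}
\item[(i)] the right hand side is $f(x,v)$, or
\item[(ii)] the right hand side is $g(x)$ and $\Omega$ is connected.
\end{enumerate}
We will reach a contradiction in both cases. The function $w:=v/\sqrt c$ satisfies
\[
\cL w\ge0\ \text{ in }\Omega,\qquad\cL w=0\ \text{ in }\Omega\setminus(S+T\Z^n),\qquad|\nabla w|_A^2=q\ \text{ on }\pd\Omega.
\]

\subsubsection*{Step 1: If $\oq$ is large, then $\ov\Omega\subset\Omega_{t_0}+T\Z^n$.}
In this step the constants $C$ depend only on $n$ and $A$. Assume that some $x_0\in\ov\Omega$ lies outside $\Omega_{t_0}+T\Z^n$. In $B_{2\rho}(x_0)$ we then have $q=\oq$, and the right hand side of the equation vanishes.

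We require that $\oq\,|B_\rho|>m$. Then every $x\in\Omega\cap B_\rho(x_0)$ satisfies $d:=\dist(x,\pd\Omega)<\rho$. Applying both parts of Lemma~\ref{L.Hopf} in $B_d(x)$, we obtain
\[
|\nabla w|\le\gamma^{-2}\sqrt{\oq}\qquad\text{in }\Omega\cap B_\rho(x_0).
\]
On $\pd\Omega\cap B_\rho(x_0)$ we have $-A\nabla w\cdot\nu=|\nabla w|_A^2/|\nabla w|\ge\sqrt{\lambda\oq}$. Integrating $\cL w=0$ over $\Omega\cap B_r(x_0)$ and dividing by $\sqrt{\oq}$, we find that
\[
\cH^{n-1}\big(\pd\Omega\cap B_r(x_0)\big)\le C\,\cH^{n-1}\big(\Omega\cap\pd B_r(x_0)\big)\qquad\text{for a.e. }r<\rho.
\]
By the isoperimetric inequality, the function $\mathcal V(r):=|\Omega\cap B_r(x_0)|$ therefore satisfies $\mathcal V^{(n-1)/n}\le C\mathcal V'$. As $\mathcal V(r)>0$ for $r>0$, it follows that $\mathcal V(\rho)\ge\rho^n/C$. Thus $m\ge\oq\,\rho^n/C$. We fix $\oq$ so large that this is impossible. This choice does not depend on the solution.

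\subsubsection*{Step 2: Up to a lattice translation, $\ov\Omega\subset\Omega_{t_0}$.}
The translates of $\Omega_{t_0}$ have disjoint closures, so this is clear in case (ii). In case (i), we show that each nonempty set $\Omega\cap(\Omega_{t_0}+Te)$, $e\in\Z^n$, has $q$-volume greater than $m/2$. There can then be only one such set.

We may take $e=0$. By Step~1, $\Omega':=\Omega\cap\Omega_{t_0}$ is a union of components of $\Omega$, and $\Omega'\Subset\Omega_{t_0}$. Write $W:=W_{t_0}$ and $\xi:=\mathbf 1_{\Omega'}v/W$. In $\Omega'$ we have Picone's identity
\[
|\nabla v|_A^2=W^2|\nabla\xi|_A^2+A\nabla W\cdot\nabla(W\xi^2).
\]
Integrating it and using $\cL W\ge g$, we get
\[
\int_{\Omega'}\big(W^2|\nabla\xi|_A^2+gW\xi^2\big)\le\int_{\Omega'}|\nabla v|_A^2=\int_{\Omega'}f(x,v)\,v\le\int_{\Omega'}\frac W{(1-2\eta)W_0}\,gW\xi^2.
\]
By \eqref{E.t0}, on $G$ we have $a_0\le W\le2W_0$ and $W/((1-2\eta)W_0)\le1+6\eta$. Hence
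\[
\lambda a_0^2\int_G|\nabla\xi|^2\le12\,\eta\max(gW_0)\int_G\xi^2.
\]
The last integral is positive, because $\Omega'$ meets $S$ by the maximum principle. In view of \eqref{E.Poinc} and \eqref{E.eta}, the zero set of $\xi$ in $G$ must have measure less than $|G|/10$. Therefore, by \eqref{E.m},
\[
\Vol_q(\Omega')\ge\uq\,|\Omega'\cap G|>\tfrac{81}{100}\,\uq\,|\Omega_0|>\frac m2.
\]

\subsubsection*{Step 3: $\ov{\Omega_{-t_0}}\subset\Omega$.}
Since $\Vol_q(\Omega)=m$, case (b) of Lemma~\ref{L.slide} cannot occur. So there is a point $x_1\in\pd G\subset K$ with $w(x_1)>a_0$. Given any point of $K$, join $x_1$ to it by a chain $x_1,\dots,x_l\in K$ with $l\le N$ and $|x_{i+1}-x_i|\le\rho/4$. We claim that
\begin{equation}\label{E.chain}
w\ge\gamma^{i+1}a_0\qquad\text{in }B_{\rho/2}(x_i),\quad1\le i\le l.
\end{equation}
Let $d_i:=\dist(x_i,\pd\Omega)$, and recall that $q=\uq$ in $\ov{B_\rho(x_i)}$.

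The ball $B_\rho(x_1)$ does not meet $S$. If $d_1\le\rho$, both parts of Lemma~\ref{L.Hopf} in $B_{d_1}(x_1)$ give $\sqrt{\uq}\ge\gamma^2a_0$, contradicting \eqref{E.uq}. So $d_1>\rho$, and the same lemma in $B_\rho(x_1)$ gives \eqref{E.chain} for $i=1$.

If \eqref{E.chain} holds for some $i<l$, then $w\ge\gamma^{i+1}a_0$ in $B_{\rho/4}(x_{i+1})$. If $d_{i+1}\le\rho$, Lemma~\ref{L.Hopf}(i) in $B_{d_{i+1}}(x_{i+1})$ gives $\sqrt{\uq}\ge\gamma^{i+2}a_0$, again contradicting \eqref{E.uq}. So $d_{i+1}>\rho$, and Lemma~\ref{L.Hopf}(i) in $B_\rho(x_{i+1})$ gives \eqref{E.chain} for $i+1$. This proves the claim, and thus $\ov{\Omega_{-t_0}}\subset K\subset\Omega$.

\subsubsection*{Step 4: $\cL v=g$ in $\Omega$.}
Only case (i) needs an argument, and we use the usual comparison for concave nonlinearities (cf.~\cite{BO}). Let $\mu$ be the largest number such that $v\ge\mu W_{-t_0}$. By Step~3, $\mu>0$.

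Suppose that $\mu<1$. By \eqref{E.t0} and the properties of $\beta$, on $S$ we have
\[
\beta(v/W_0)\ge\beta\big(\mu(1-\eta)\big)\ge\mu\,\beta(1-\eta)=\mu.
\]
Since $\cL W_{-t_0}\le g$, the function $v-\mu W_{-t_0}$ is a supersolution of $\cL$ in $\Omega_{-t_0}$. It is positive on $\pd\Omega_{-t_0}$, hence on $\ov{\Omega_{-t_0}}$, and this contradicts the maximality of $\mu$. Thus $v\ge W_{-t_0}\ge(1-\eta)W_0$ on $S$, which means that $f(x,v)=g(x)$ in $\Omega$.

\subsubsection*{Step 5: The contradiction.}
We now know that $\cL v=g$ in $\Omega$, that $|\nabla v|_A^2=c\,q$ on $\pd\Omega$, and that $\ov{\Omega_{-t_0}}\subset\Omega\Subset\Omega_{t_0}$. If $c\ge1$, then $v$ falls under case (a) of Lemma~\ref{L.slide}. If $c\le1$, it falls under case (c). Either way $\Vol_q(\Omega)\ne m$, and Theorem~\ref{T.sharp} follows. \qed

\appendix

\section{Necessity of the condition on \texorpdfstring{$f(\cdot,0)$}{f(.,0)}}\label{A.nec}

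\begin{proposition}
Let $A,q,f$ be smooth and periodic, with $f(x,u)\le C(1+u)$ and $f(\cdot,0)\le0$. If $m$ is small enough, then \eqref{E.main} has no smooth solution of volume $m$, and {\rm(H2)} fails.
\end{proposition}

\begin{proof}
The hypotheses imply that $f(x,u)\le C'u$ for all $u\ge0$, so that $uf(x,u)$ and $2F(x,u)$ are both at most $C'u^2$. If $u\ge0$ and $\Vol_q(\{u>0\})\le m$, the Faber--Krahn inequality gives
\[
C'\int u^2\le C''m^{2/n}\int|\nabla u|_A^2.
\]
When $C''m^{2/n}<1$, this shows that $\F_0(u)\ge0$. It is also incompatible with the identity $\int|\nabla v|_A^2=\int vf(x,v)$, which every smooth solution satisfies.
\end{proof}

In particular, Theorem~\ref{T.exist} applies to all smooth periodic data that are admissible for arbitrarily small volumes.

\section{Proof of Lemma~\ref{L.leaves}}\label{A.leaves}

Let $\mathcal A:=\{\frac12<|x|<2R\}$. The minimizers $V_t$ converge locally uniformly to $V_0$, whose free boundary is smooth away from the origin. We use the compactness of minimizers and the fact that flat free boundaries are smooth, with estimates (\cite{AC,KN}; see \cite[Section~2]{ESV}). These results show that, near $\ov{\mathcal A}$, the hypersurfaces $\pd D_t$ converge to $\pd\cC$ in $C^3$, and that the functions $V_t$ are bounded in $C^3$ on $\ov{D_t}\cap\mathcal A$. In particular, $\sup_{D_t\cap\mathcal A}|\nabla\phi_t|\to0$. Moreover, for small $t$ we have $x_*\in D_t$, and $\phi_t$ is harmonic in $D_t\cap\mathcal A$.

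The function $\phi_t$ has the sign of $t$ on $\ov{D_t}\cap\mathcal A$. For $t>0$, this follows in $\cC$ from $V_t\ge V_0$, \eqref{E.order} and the strong maximum principle. It holds on $\pd\cC$ because $V_t>0$ there, and outside $\ov\cC$ because $U<0$. For $t<0$, the function $V_0-V_t$ is harmonic and nonnegative in $D_t$ and positive on $\pd D_t$, so it is positive on $\ov{D_t}$.

The smooth function $1-|\nabla U|^2$ vanishes on $\pd\cC\setminus\{0\}$, which is a regular level set of $U$. So it equals $bU$ nearby, for some smooth function $b$. On $\pd D_t\cap\mathcal A$ we have $U=-\phi_t$ and $|\nabla V_t|=1$, whence
\[
(\nabla V_t+\nabla U)\cdot\nabla\phi_t+b\,\phi_t=0.
\]
The field $\nabla V_t+\nabla U$ is bounded in $C^2$ and is uniformly close to twice the inner unit normal. Thus $\phi_t/s$ is a positive harmonic function, equal to $1$ at $x_*$, that satisfies a homogeneous and uniformly oblique boundary condition.

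Such functions obey the Harnack inequality up to the boundary~\cite{L}: near each boundary point, their supremum is bounded by a uniform multiple of their infimum. We combine this with the interior Harnack inequality along chains of balls, whose length is uniformly bounded because $\cC\cap\mathcal A$ is connected. This gives $C^{-1}\le\phi_t/s\le C$ on $\ov{D_t}\cap\{\frac34\le|x|\le\frac32R\}$. The local Schauder estimates for oblique derivative problems \cite[Section~6.7]{GT} then bound $|\nabla\phi_t|/|s|$ on $\ov{D_t}\cap\{1\le|x|\le R\}$. \qed

\end{document}
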